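# Exact critical behavior of plastic depinning of dense vortex matter in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically two-dimensional vortices driven over a pinning landscape, in the limit of many vortices and strong pinning. Motion starts along a channel crossing any number of traps, while the other vortices stay pinned. We prove that the transition is continuous, with $v\sim(F-F_c)^\beta$ and $\beta=3/2$ as $T\to0$, and $v\sim T^{1/\delta}$ with $\delta^{-1}=6/5$ at $F=F_c$. The scaling function is obtained exactly: it is the width of the lowest resonance of the cubic oscillator. For identical pins it is independent of their strength, shape and positions. Random thresholds along the channel modify it in an explicit way and leave both exponents unchanged, uniformly in the number of traps.

## I. Introduction

Superconducting vortices, colloids and Wigner crystals driven over a disordered substrate start to move at a critical force $F_c$, which Fisher proposed to treat as a critical point [1]. When pinning is strong the onset is plastic: some particles flow in channels past others that remain trapped. What is known about this transition comes mostly from simulations and experiments [2]. For two-dimensional vortices, Fily, Olive, Di Scala and Soret [3] measured $\beta=1.3\pm0.1$ and $\delta^{-1}=0.75\pm0.1$. They also collapsed their data on a scaling function that did not depend on the disorder. Other interactions give larger values of $\beta$ [4,5], and simplified channel models give $\beta\simeq1.5$ [6] or $\beta\simeq2$ [7]. Mean-field equations for pinned vortices have been derived rigorously [8]. To our knowledge, however, the two exponents and the scaling function have not been derived from the vortex equation of motion in any plastic regime.

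In this paper we derive them for the equation of motion of Ref. [3], in the limit where pinning is strong and each active trap holds many vortices. Continuity of the transition, both power laws, the scaling law and its universality are proved in this limit. It differs from the parameter range simulated in Ref. [3], a point to which we return in Sec. V.

The problem reduces to logarithmic gases in cubic potentials. The closest earlier work is that of Allez and Dumaz [9], who found the zero-temperature steady flux of one such gas in a random matrix context (see also Ref. [10]). The argument of Sec. III, and with it the power $3/2$ for a single gas, is theirs. The Riccati equation for a hot logarithmic gas appears in Ref. [11], and our comparison argument is a version of the no-passing rule [12]. The new elements are the reduction from two dimensions, the convergence of the mean current for any number of traps, the exponent $\delta$ and the scaling function.

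## II. Model

We consider $N$ vortices in a periodic cell. With unit viscosity and $k_B=1$,

$$\dot{\mathbf r}_i=-\sum_{j\ne i}\nabla U^{vv}(\mathbf r_i-\mathbf r_j)-\nabla V(\mathbf r_i)+F\mathbf u+\mathbf F_i^{\rm th}(t).\tag{1}$$

Here $\mathbf u$ is a unit vector, $U^{vv}=\alpha_vK_0(r/\lambda_L)$ is summed over periodic images, and the white noise has strength $2T$. Such particles never collide [13]. The pinning potential is smooth, for instance a sum of Gaussian wells. We write $V=V_0+\ell^2V_1$, where $\ell$ is a small length defined below and $V_1$ is arbitrary, possibly zero.

**Assumption.** At some force $F_0$, the single-vortex flow $\mathbf b=F_0\mathbf u-\nabla V_0$ has a closed channel $\Gamma$, along which a vortex advances by $L>0$ in the direction $\mathbf u$ per turn. The channel consists of $n\ge1$ fixed points $P_k$, the *bottlenecks*, and of orbits leading from each one to the next. Each $P_k$ is a saddle-node, stable transversally and entered along its null direction $\mathbf e_k$. At distance $X$ along $\mathbf e_k$ the force is $\gamma X^2+c(F-F_0)+\dots$, with $\gamma,c>0$ independent of $k$. A fraction $m>0$ of the vortices starts within $O(\ell)$ of $\Gamma$. The others start within $O(\ell)$ of linearly stable fixed points of $\mathbf b$.

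For $n=1$ this is the generic way in which a single vortex depins without hysteresis. The case $n>1$ describes identical non-overlapping pins at arbitrary positions, each feeding the next. The term $V_1$ then makes their thresholds random.

We define

$$\ell^3=\frac{\alpha_vmN}{4n\gamma},\quad\theta=\frac{T}{\gamma\ell^3},\quad s=\gamma\ell t,\quad a_k=\frac{\mathbf e_k\cdot\nabla V_1(P_k)}{\gamma}-\frac{c(F-F_0)}{\gamma\ell^2}.\tag{2}$$

We let $N\to\infty$ and $\ell\to0$, at any relative rate, with $\theta>0$ and the $a_k$ fixed. The condition $\ell\to0$ says that $\alpha_vN$ is small compared with the depth of the pins.

Give each vortex the mass $4n/(mN)$, so that the channel has mass $4n$. Let $\sigma_k$ be the distribution of $X/\ell$ near $P_k$, and $M_k$ its mass. Let $q_k(s)$ count the mass that has left $P_k$, so that $M_k=q_{k-1}-q_k$ with $q_0=q_n+4n$. For $z=x+iy$, $y>0$, set

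$$G_k=\int\frac{d\sigma_k(x')}{z-x'},\qquad U_k=\pi q_k+\int\arg(z-x')\,d\sigma_k(x').$$

Appendix A shows that every limit of Eq. (1) obeys

$$\partial_sU_k=-{\rm Im}\left[\tfrac12G_k^2+(z^2-a_k)G_k-\theta G_k'-M_kz\right].\tag{3}$$

A steady state of one bottleneck, with mass $M$ and current $J=\dot q$, therefore satisfies

$$\tfrac12G^2+(z^2-a)G-\theta G'-Mz=E,\qquad{\rm Im}\,E=-\pi J.\tag{4}$$

Appendix B shows that such a state exists and that its current $J(M,a,\theta)>0$ is unique and continuous. Appendix C shows that $J$ is nondecreasing in $M$. It also shows that the long-time current $J_\Gamma$ of *every* solution of Eq. (3) satisfies

$$\min_kJ(M_k^*,a_k,\theta)\le J_\Gamma\le\max_kJ(M_k^*,a_k,\theta)\tag{5}$$

for any positive trial masses with $\sum_k M_k^*=4n$. Equation (4) at $z=i$ gives $J\to0$ as $M\to0$. The trial masses can thus be chosen to make all $n$ currents equal, which determines $J_\Gamma$.

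Let $v(s)$ be the mean velocity along $\mathbf u$ of all vortices up to time $s$. These results give

$$\lim_{s\to\infty}\ \limsup_{N\to\infty,\ \ell\to0}\mathbb E\left|\frac{v(s)}{v_0}-J_\Gamma\right|=0,\qquad v_0=\frac{mL\gamma\ell}{4n}.\tag{6}$$

It remains to compute $J_\Gamma$. With $Y=G+z^2-a$, Eq. (4) reads

$$Y^2-2\theta Y'=Q(z)\equiv(z^2-a)^2+2(M-2\theta)z+2E.\tag{7}$$

Rescaling $z$ gives

$$J(4\kappa^3,a,\theta)=\kappa^4J(4,a/\kappa^2,\theta/\kappa^3),\tag{8}$$

so it suffices to study $M=4$.

## III. Behavior at $T=0$

By $T=0$ we mean $\theta\to0^+$. Since $|G|\le M/y$, the steady states have subsequential limits. Each limit is analytic in the upper half-plane and satisfies $Y^2=Q$. Any root of $Q$ in that half-plane must then be multiple, hence a root of $Q'=4(z^3-az+2)$. The roots of $Q$ sum to zero, so either they are all real or one has positive imaginary part.

For $a\ge3$, the roots of $Q'$ are real. Those of $Q$ are then real too, so $E$ is real and $J=0$. This is the pinned regime. At $a=3$, the double root $z=1$ of $Q'$ must be a root of the real-rooted polynomial $Q$. Hence $Q=(z-1)^3(z+3)$, and the vortex density vanishes as $(1-x)^{3/2}$ at the exit of the trap.

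For $a<3$, $Q'$ has nonreal roots, so $Q$ has a double root $z_0$ in the upper half-plane. Put $p={\rm Re}\,z_0$. The relations between the roots of $Q'$ give $|z_0|^2=1/p$, and $Q(z_0)=0$ gives $2\pi J={\rm Im}(4z_0^{-2}+8z_0)$. Thus

$$a=4p^2-\frac1p,\qquad J(4,a,0)=\frac4\pi\,\frac{(1-p^3)^{3/2}}{\sqrt p},\qquad0<p<1.\tag{9}$$

Near $p=1$, with $\tau=3-a$,

$$J(4,3-\tau,0)=\frac4\pi\left(\frac\tau3\right)^{3/2}[1+O(\tau)].\tag{10}$$

For $a\to-\infty$ one recovers the single-particle law $J\propto|a|^{1/2}$.

## IV. Critical exponents and scaling

### A. Critical force and exponent $\delta$

By Eq. (8) and Sec. III, bottleneck $k$ holds a mass up to $4(a_k/3)^{3/2}$ without current. Denoting averages over $k$ by $\langle\cdot\rangle$, we define $F_c$ by $\langle(a_k/3)^{3/2}\rangle=1$. We assume that all $a_k$ are positive at $F_c$, which is automatic if $n=1$ or $V_1=0$. We then write

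$$a_k=3\kappa_k^2-f,\qquad f=\frac{c(F-F_c)}{\gamma\ell^2},\qquad\langle\kappa^3\rangle=1.\tag{11}$$

For $V_1=0$, all $\kappa_k=1$ and $F_c=F_0-3\gamma\ell^2/c$.

Consider the cubic oscillator

$$-\psi''+(\xi^3+r\xi)\psi=\varepsilon\psi.\tag{12}$$

Its resonances are the values of $\varepsilon$ for which a solution decays along both rays $\arg\xi=0$ and $\arg\xi=4\pi/5$. Let $\varepsilon_0(r)$ be the one with the smallest real part, ties being broken by the smallest imaginary part. We show that, when $\theta\to0$ and $\tau\theta^{-4/5}\to r$,

$$J(4,3-\tau,\theta)=\theta^{6/5}[S(r)+o(1)],\qquad S(r)=\frac2\pi\,{\rm Im}\,\varepsilon_0(r)>0.\tag{13}$$

*Rescaling.* With $z=1+\zeta$,

$$Q=\zeta^4+4\zeta^3+2\tau\zeta^2+4(\tau-\theta)\zeta+Q_1,\qquad{\rm Im}\,Q_1=-2\pi J.$$

The argument of Sec. III shows that $Q_1\to0$ as $\tau,\theta\to0$. Set $\rho=\max(|\tau|^{1/2},\theta^{2/5},|Q_1|^{1/3})$, $\zeta=\rho\xi$, $Y=2\rho^{3/2}\eta$ and $\hat\theta=\theta\rho^{-5/2}$. Then, locally uniformly in $\xi$,

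$$\eta^2-\hat\theta\eta'=\xi^3+\frac{\tau}{\rho^2}\xi+\frac{Q_1}{4\rho^3}+o(1).\tag{14}$$

*Compactness.* If $\eta$ is analytic in a disc of radius $d$ centered at $\xi_0$, and $\eta^2-\hat\theta\eta'=P$ there, then

$$|\eta(\xi_0)|\le\max\left(8\sup|P|^{1/2},\ 2\hat\theta/d\right).\tag{15}$$

Suppose otherwise, and put $w=\hat\theta/\eta$, $w_0=w(\xi_0)$. We have $w'=-1+Pw^2/\hat\theta^2$, and the last term is below $1/4$ in modulus as long as $|w|\le4|w_0|$. Integrating along rays gives $|w-w_0+\xi-\xi_0|\le|w_0|/2$ on the disc of radius $2|w_0|$. By Rouché's theorem $w$ vanishes in that disc, so $\eta$ has a pole, a contradiction.

Subsequences of $\eta$ therefore converge to analytic functions on the upper half-plane. If $|Q_1|^{1/3}$ dominated both other scales, the limit would satisfy $\eta^2=\xi^3+C$ with $C\neq0$. This is impossible, because $\xi^3+C$ has a simple root in the upper half-plane. We may thus drop $Q_1$ from the definition of $\rho$. For bounded $r$ we take $\rho=\theta^{2/5}$. In the limit, $\psi=\exp(-\int\eta)$ solves Eq. (12) with ${\rm Im}\,\varepsilon=(\pi/2)\lim J\theta^{-6/5}$, and $\psi$ has no zero in the upper half-plane.

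*Boundary conditions.* Fix a closed sector inside $0<\arg\zeta<\pi$, and take $|\zeta|\ge K\rho$ with $K$ large. There $|Q|$ is comparable to $|\zeta|^3(1+|\zeta|)$. The bound (15) and Cauchy's estimate give $\theta|Y'|\le CK^{-5/2}|Q|$. Hence $Y$ stays close to one branch of $Q^{1/2}$, which is fixed by $Y\sim z^2$ at infinity. The limit therefore satisfies $\eta\sim\xi^{3/2}$ in every such sector. It follows that $\psi$ decays in the Stokes sectors $|\arg\xi|<\pi/5$ and $3\pi/5<\arg\xi<\pi$, so $\varepsilon$ is a resonance.

*Selection of the resonance.* For an equation $\psi''=({\rm polynomial})\,\psi$, a solution that decays in a Stokes sector has its WKB expansion in that sector and in the two adjacent ones [14]. Throughout the closed upper half-plane, any resonant solution can thus be normalized so that

$$\psi=\xi^{-3/4}\exp\left(-\tfrac25\xi^{5/2}-r\xi^{1/2}-\varepsilon\xi^{-1/2}\right)[1+O(\xi^{-1})].$$

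On the real axis, Eq. (12) gives ${\rm Im}(\psi'\bar\psi)={\rm Im}\,\varepsilon\int_\xi^\infty|\psi|^2$. Since $\eta\simeq-i|\xi|^{3/2}$ as $\xi\to-\infty$, we get ${\rm Im}\,\varepsilon>0$. Hence $\psi$ has no real zero, and ${\rm Im}\,\eta<0$ on the real axis.

Let $(\tilde\psi,\tilde\varepsilon)$ be another resonance. The ratio $H=\tilde\psi/\psi$ is analytic in the closed upper half-plane, and

$$H''-2\eta H'=(\varepsilon-\tilde\varepsilon)H,\qquad H=1+(\varepsilon-\tilde\varepsilon)\xi^{-1/2}+O(\xi^{-1}).$$

Suppose that $\tilde\varepsilon$ precedes $\varepsilon$ in the ordering above. Then $|H|>1$ near $+\infty$ or near $-\infty$, so $|H|$ attains its maximum at a finite real point. There $H'/H=i\chi$, with $\chi>0$ by Hopf's lemma. Taking the real part of the equation divided by $H$ gives

$${\rm Re}(\varepsilon-\tilde\varepsilon)=\partial_\xi^2\ln|H|-\chi^2+2\chi\,{\rm Im}\,\eta<0,$$

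a contradiction. Thus $\varepsilon=\varepsilon_0(r)$ for every subsequence. This proves Eq. (13) and, since $r$ may be approached in any way, the continuity of $S$.

At $r=0$, the rotation $\xi=e^{-i\pi/10}x$ turns Eq. (12) into the eigenvalue problem for $-d^2/dx^2-ix^3$ on the real line, with eigenvalue $e^{-i\pi/5}\varepsilon$. That spectrum is real and positive [15], and its lowest level is $E_0\simeq1.1562$ [16]. Therefore

$$S(0)=\frac2\pi E_0\sin\frac\pi5\simeq0.433.$$

At $F=F_c$, we insert $M_k^*=4\kappa_k^3$ in Eq. (5) and use Eqs. (8) and (13):

$$\min_k\kappa_k^{2/5}\,S(0)-o(1)\le\frac{J_\Gamma}{\theta^{6/5}}\le\max_k\kappa_k^{2/5}\,S(0)+o(1).\tag{16}$$

Hence $\boxed{\delta^{-1}=6/5}$.

### B. Critical exponent $\beta$

The limit of $J_\Gamma$ as $\theta\to0$ exists, as one sees from Eq. (5) with trial masses that equalize the $\theta=0$ currents. For $f\le0$, the choice $M_k^*=4\kappa_k^3$ shows that it vanishes. Near threshold we take

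$$M_k^*=4\kappa_k^3+2\kappa_k^3\tau_k-2\kappa_kf,\qquad\langle\kappa^3\tau\rangle=\langle\kappa\rangle f.\tag{17}$$

The constraint on the $\tau_k$ ensures $\sum_k M_k^*=4n$. The reduced distance to threshold of bottleneck $k$ is

$$3-a_k(4/M_k^*)^{2/3}=\tau_k+O(f^2+\tau_k^2).$$

By Eqs. (8) and (10), the choice $\tau_k\propto\kappa_k^{-8/3}$ equalizes the currents to leading order. Equation (5) then gives, for $T=0$ and $f\to0^+$,

$$J_\Gamma=\frac4\pi\left(\frac{\langle\kappa\rangle f}{3\langle\kappa^{1/3}\rangle}\right)^{3/2}[1+O(f)].\tag{18}$$

The transition is continuous and $\boxed{\beta=3/2}$.

If the $\kappa_k$ lie in a fixed compact interval of $(0,\infty)$, the error terms in Eqs. (16) and (18) are uniform in $n$. Both exponents therefore persist in an infinitely long channel with quenched random thresholds.

### C. Scaling law

For $n=1$, or for identical pins with $V_1=0$, we have $J_\Gamma=J(4,3-f,\theta)$. Equation (13) is then the scaling law itself:

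$$\frac{v}{v_0}=\theta^{6/5}\left[\frac2\pi\,{\rm Im}\,\varepsilon_0\!\left(f\theta^{-4/5}\right)+o(1)\right].\tag{19}$$

The strength, shape and positions of the pins enter only through $F_c$, $v_0$ and the units in Eq. (2). In the form used in Ref. [3], the two branches are

$$\frac{v}{v_0|f|^{3/2}}\simeq u^{6/5}S(\pm u^{-4/5}),\qquad u=\theta|f|^{-5/4},$$

where $\pm$ is the sign of $f$. The crossover temperature thus scales as $|F-F_c|^{\beta\delta}$ with $\beta\delta=5/4$.

The function $S$ is nondecreasing because $J$ is nondecreasing in $M$. To find its behavior at large $r$, take $\rho=\tau^{1/2}\gg\theta^{2/5}$ in Eq. (14). The limit is $\eta^2=\xi^3+\xi-\varepsilon$. The roots of this cubic cannot all be real, so analyticity forces a double root at $i/\sqrt3$, and $\varepsilon=2i/3^{3/2}$. This holds along every such sequence. Hence $S(r)\sim(4/\pi)(r/3)^{3/2}$ as $r\to+\infty$, which matches Eq. (10).

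For random thresholds, put $\tau_k=r_k\theta^{4/5}\kappa_k^{-12/5}$ in Eq. (17). Bottleneck $k$ then carries the current $\kappa_k^{2/5}\theta^{6/5}[S(r_k)+o(1)]$. Since $S$ is continuous, nondecreasing and unbounded, the $r_k$ can be chosen to equalize these leading terms. By Eq. (5),

$$\frac{v}{v_0}=\theta^{6/5}\left[S_\kappa(f\theta^{-4/5})+o(1)\right],$$

where the scaling function is determined by

$$S_\kappa(r)=\kappa_k^{2/5}S(r_k)\ \ \text{for all }k,\qquad\langle\kappa^{3/5}r_k\rangle=\langle\kappa\rangle r.\tag{20}$$

## V. Discussion

Table I compares our exponents with earlier values.

| Study | System | Method | $\beta$ | $\delta^{-1}$ |
|---|---|---|---|---|
| Ref. [3] | 2D vortices | simulation | $1.3\pm0.1$ | $0.75\pm0.1$ |
| Ref. [4] | 2D Wigner crystal | simulation | $1.6$–$1.7$ | |
| Ref. [5] | 2D colloids | simulation | $1.94\pm0.03$ | |
| Ref. [6] | lattice channel model | simulation | $\simeq1.5$ | |
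| Ref. [9] | one 1D logarithmic gas | exact steady state | $3/2$ | |
| This work | 2D vortices, dense and strongly pinned | exact | $3/2$ | $6/5$ |

*Table I. Depinning exponents for plastic flow and related models.*

Reference [3] associated static channels with the single-particle exponent $1/2$, and found $\beta>1$ in the chaotic regime. Our result shows that neither chaos nor channel switching is necessary for $\beta>1$. On a fixed channel, repulsion among many vortices already changes $1/2$ into $3/2$. Equations (19) and (20) also separate two kinds of universality. The exponents are insensitive to random thresholds, whereas the scaling function depends on their distribution.

The scope of the proof is limited in three ways.

1. The simulations of Ref. [3] have more pins than vortices, while we have many vortices per trap. We neither derive nor refute their numerical values, and our $\delta$ is clearly different.
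2. The limits are ordered: first $N\to\infty$ and $\ell\to0$, then long times, then $f,\theta\to0$. Hopping between channels over much longer times is not included.
3. The channel may be arbitrarily long, but it does not branch. Merging and splitting rivers could change the exponents.

We expect the same exponents for dense vortices at finite $\ell$. A two-dimensional Coulomb droplet generically overflows through a thin cusp of width $|X|^{3/2}$, which suggests Eq. (14) again. We have not proved this.

## VI. Conclusion

We have solved the plastic depinning transition of two-dimensional vortices in the dense, strongly pinned limit. It is continuous, with $\beta=3/2$ and $\delta^{-1}=6/5$, for any number of traps along the flowing channel. The velocity obeys a scaling law whose scaling function is the width of the lowest resonance of the cubic oscillator. The exponents, and the constant $S(0)\simeq0.433$, can be tested in simulations with deep pins holding many vortices each.

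## Appendix A: Reduction of the equation of motion

The curve $\Gamma$ is smooth. It is normally attracting to all orders, since the tangential rate vanishes at each $P_k$. Invariant manifold theory [17] then provides a $C^3$ phase $X$ near $\Gamma$ with $\mathbf b\cdot\nabla X=g(X)$. Here $g>0$ except at the $P_k$, near which $g=\gamma(X-X_k)^2+O(|X-X_k|^3)$. Moreover $\nabla X(P_k)=\mathbf e_k$, because the Jacobian of $\mathbf b$ is symmetric.

Normal attraction also provides a bounded $C^2$ Lyapunov function $W$, comparable to the squared distance to $\Gamma$ and the stable points. It satisfies $\mathbf b\cdot\nabla W\le0$ everywhere, and $\mathbf b\cdot\nabla W\le-W/C$ in a neighborhood $\mathcal N$ of these sets.

Let $\mu$ be the empirical measure, with the masses of Sec. II. Write $-\nabla U^{vv}=\alpha_v\mathbf K$, where $\mathbf K$ is odd and $\mathbf K-\mathbf r/r^2$ is bounded near $0$. Itô's formula gives

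$$\frac{d\mu(\Phi)}{dt}=\mu\big((\mathbf b+\ell^2\mathbf b_1)\cdot\nabla\Phi+T\Delta\Phi\big)+\frac{\gamma\ell^3}2\iint_{\mathbf r\ne\mathbf r'}[\nabla\Phi(\mathbf r)-\nabla\Phi(\mathbf r')]\cdot\mathbf K(\mathbf r-\mathbf r')\,d\mu\,d\mu+\text{noise},\tag{A1}$$

where $\ell^2\mathbf b_1=(F-F_0)\mathbf u-\ell^2\nabla V_1$. The pair integrand is bounded by $C\sup|\nabla^2\Phi|$. This symmetrization, and the convexity argument in step 4, are borrowed from Ref. [18]. We work on times $t=O(1/\ell)$.

**1. Transverse confinement.** Since $|\nabla W|\le C\sqrt W$, the quantity $w=\mathbb E\mu(W)$ obeys

$$\dot w\le C\ell^2\sqrt w+C\ell^3-\mathbb E\mu(W1_{\mathcal N})/C.$$

Initially $w=O(\ell^2)$, so this bound persists and the mass outside $\mathcal N$ is $O(\ell^2)$. Integrating in time, the average of $\mathbb E\mu(W1_{\mathcal N})$ is $O(\ell^3)$. Transverse distances are therefore $o(\ell)$.

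**2. Concentration at the bottlenecks.** Take a function of $X$ that gains a fixed amount per turn. We extend it away from $\Gamma$ by interpolating to a multiple of $\mathbf u\cdot\mathbf r$, modified so as to be locally constant near the stable points. The resulting $\Phi$ differs from that multiple of $\mathbf u\cdot\mathbf r$ by a bounded function. We interpolate outside $\mathcal N$, shrinking $\mathcal N$ if needed. There $\mathbf b\cdot\nabla\Phi=O(1)$ and the mass is $O(\ell^2)$, so this region contributes $O(\ell)$ to $\mu(\Phi)$. For the same reason the mass of the channel is conserved up to $o(1)$.

Choose $d\Phi/dX=R\ell/(g/\gamma+R^2\ell^2)$ with $R\ge1$ fixed. The gain per turn lies between two positive constants. Per unit of $s$, the term in $\mathbf b$ contributes $Rg/(g+\gamma R^2\ell^2)$ and the other drift terms contribute $O(1/R)$. The case $R=1$ shows that the mean displacement is $O(1)$. Large $R$ then shows that the time-averaged channel mass with $g>\gamma R^2\ell^2$ is $O(1/R)+o(1)$.

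**3. Limit equation.** Let $\varphi(x)$ be $\arg(z-x)$, or a smooth function whose derivative has compact support. Take $\Phi=\varphi((X-X_k)/\ell)$ near $P_k$, joined smoothly to the constants $\varphi(\pm\infty)$ and extended as above. Then $|\nabla\Phi|\le C/\ell$ and $|\nabla^2\Phi|\le C/\ell^2$, while $\mathbf b\cdot\nabla\Phi=O(\ell)$ in $\mathcal N$. Up to vanishing errors, all drift terms in Eq. (A1) are bounded per unit of $s$. The noise has variance $O(1/N)$. The processes $\mu(\Phi)$ are thus tight, and we pass to a subsequential limit.

By step 2, only vortices within $O(\ell)$ of $P_k$ contribute to the drift. In the coordinates $\mathbf r=P_k+\ell(x\mathbf e_k+x_\perp\mathbf e_\perp)$, we have $\ell^2\nabla^2\Phi\to\varphi''(x)\,\mathbf e_k\otimes\mathbf e_k$ locally uniformly. Hence $\ell^2$ times the pair integrand approaches

$$\frac{\varphi'(x)-\varphi'(x')}{x-x'}\times\frac{(x-x')^2}{(x-x')^2+(x_\perp-x_\perp')^2}.$$

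Let $\Pi$ be the limit of the pair measure weighted by the second factor. Then $0\le\Pi\le\sigma_k\otimes\sigma_k$, with equality off the diagonal by step 1. For almost every $s$,

$$\frac{d\mu(\Phi)}{ds}=\int[(x^2-a_k)\varphi'+\theta\varphi'']\,d\sigma_k+\frac12\iint\frac{\varphi'(x)-\varphi'(x')}{x-x'}\,d\Pi.\tag{A2}$$

**4. Absence of atoms.** Take $\chi\ge0$ smooth with compact support, and set

$$\varphi(x)=\chi(x)\int\chi(x')\sqrt{(x-x')^2+h^2}\,d\sigma_k(x').$$

By the chain rule, the time derivative of the bounded quantity $\int\varphi\,d\sigma_k$ is twice the right side of Eq. (A2). Uniformly in $h\le1$, $\varphi'$ is bounded and

$$\varphi''=\chi(x)\int\frac{h^2\chi(x')\,d\sigma_k(x')}{[(x-x')^2+h^2]^{3/2}}+O(1).$$

In particular $\varphi''\ge-C$, so the pair term is bounded below. Integrating in time gives $\theta\int ds\sum_x\chi(x)^2\sigma_k(\{x\})^2\le Ch$. Letting $h\to0$ shows that $\sigma_k$ has no atoms at almost every time. Therefore $\Pi=\sigma_k\otimes\sigma_k$.

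For $\varphi=\arg(z-x)$ we have $\varphi'=-{\rm Im}\,(z-x)^{-1}$, and Eq. (A2) becomes Eq. (3). Step 2 gives $M_k=q_{k-1}-q_k$ for almost every $s$. Finally, $U_k$ differs from $(\pi/L)\,\mu(\mathbf u\cdot\mathbf r)$ by a constant and a bounded term. Together with Appendix C, this gives Eq. (6).

## Appendix B: Steady states

*Existence.* Given $\sigma$ of mass $M$, let $B(x)=x^2-a+{\rm Re}\,G(x+ih)$. Map $\sigma$ to the density of mass $M$ proportional to

$$\int_x^\infty\exp\left(-\theta^{-1}\int_x^{x'}B\right)dx'.$$

This is the constant-current state in the drift $B$. For fixed $h$ the map is continuous and its images are bounded by $C/(1+x^2)$, so Schauder's theorem gives a fixed point.

The fixed point satisfies the steady form of Eq. (A2), with $x_\perp-x'_\perp$ replaced by $h$. Taking $\varphi=\arg(iR-x)$ bounds its current (for $R=1$) and gives $\sigma(|x|>R)\le C/R$, uniformly in $h$. Letting $h\to0$ and applying step 4 yields a solution of Eq. (4).

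*Regularity.* By Eq. (7), $\psi=\exp(-\int Y/2\theta)$ solves $4\theta^2\psi''=Q\psi$ and is entire. A real zero of $\psi$ would give $\sigma$ an atom of mass $-2\theta$, so there is none. Since $|G|\le M/y$, $\psi$ decays in the Stokes sectors centered on $\arg z=0$ and $2\pi/3$. By Ref. [14], $G=M/z+E/z^2+O(z^{-3})$ in the closed upper half-plane. Thus $G$ is smooth and bounded there. The identity ${\rm Im}(\psi'\bar\psi)=(\pi J/2\theta^2)\int_x^\infty|\psi|^2$ and $M>0$ give $J>0$.

*Uniqueness of the current.* Let $U$ and $U^*$ solve Eq. (3), and put $D=U-U^*$. This function is harmonic in $z$, and $G-G^*=D_y+iD_x$. Subtracting the two equations gives

$$\partial_sD=-({\rm Im}\,G+2xy)D_y-({\rm Re}\,G^*+x^2-y^2-a)D_x+\theta D_{xx}+(M-M^*)y.\tag{B1}$$

Suppose both are steady, with $M=M^*$ and $J\ne J^*$. At large real $x$, $D-D(\infty)\simeq\pi(J-J^*)/x$ takes both signs. Both extrema of $D$ are therefore attained at finite real points. Since ${\rm Im}\,G\le0$, Eq. (B1) gives $J\le J^*$ at the maximum and $J\ge J^*$ at the minimum, a contradiction. Continuity of $J$ follows from uniqueness and the tail bound above.

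## Appendix C: Long-time current

*Upper bound.* Fix $d>0$. Let $\sigma_k^*$ be a steady state of mass $M_k^*+d$, and let $J'$ be the largest of the $n$ currents. Build $U_k^*$ from $\sigma_k^*$ and from counters $q_k^*$ that grow at rate $J'$, with $q_{k-1}^*-q_k^*=M_k^*$ and $q_n^*(0)=q_n(0)$. Then $D_k=U_k-U_k^*$ satisfies Eq. (B1) with $\le$ in place of equality. It is bounded for $s\le1$, uniformly over solutions.

Fix $\omega>0$ and $s_0>1$, and let $\mathcal M$ be the supremum of $D_k-\omega s$ over $k$, $z$ and $s\le s_0$. Suppose that $\mathcal M$ exceeds the supremum over $s\le1$.

First, $\mathcal M$ is not approached at the entrance of a bottleneck. For $x\le-R$, $y\le1$ and $R$ large, we have $U_k\le\pi q_{k-1}$ and $U_k^*\ge\pi(q_{k-1}^*+d)-d$. Since $\pi(q_{k-1}-q_{k-1}^*)$ is the limit of $D_{k-1}$ at $x=+\infty$ (with $D_0=D_n$), this gives

$$D_k-\omega s\le\mathcal M-d\qquad(x\le-R,\ y\le1).\tag{C1}$$

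The bound holds for almost every $s$, hence for all $s$ by continuity.

Now maximize $D_k-\omega s-\nu\Lambda+\nu'\ln y$, where $\Lambda=\ln|z+i|$. We take $\nu$ small and then $\nu'\to0$. The maximizer has $s>1$, and its position $z$ stays bounded as $\nu'\to0$. Also $y\to0$, because the nonconstant harmonic function $D_k-\nu\Lambda$ has no interior maximum. By Eq. (C1), $x\ge-R$. At the maximizer,

$$D_x=\nu\Lambda_x,\qquad D_y=\nu\Lambda_y-\nu'/y,\qquad D_{xx}\le\nu\Lambda_{xx}.$$

In particular ${\rm Im}\,G={\rm Im}\,G^*+D_x$ is bounded, and it is nonpositive. The last term of Eq. (B1) is $O(y)$, and the others are continuous in $s$. The left time derivative therefore satisfies

$$\omega\le C\nu-\nu\,{\rm Re}\frac{z^2}{z+i}+2|x|\nu'+Cy\le(C+R+1)\nu+o(1).$$

This is false for small $\nu$. Hence $D_k\le C+\omega s$ for every $\omega>0$, and $q_k(s)-q_k(0)\le J's+C$. Letting $d\to0$ gives the upper bound in Eq. (5).

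The argument holds for any total mass. Applied to a steady state with $n=1$, it shows that $J$ is nondecreasing in $M$.

*Lower bound.* Use the masses $M_k^*-d$, the smallest current $J'$, and $D_k=U_k^*-U_k$. Only Eq. (C1) needs a new proof, for $s>1$. For $y\ge1$, Eq. (3) gives

$$\partial_sU_k=y\int\frac{x'^2\,d\sigma_k(x')}{|z-x'|^2}+O(1/y).\tag{C2}$$

Fix $\Delta<1$ with $\pi J'\Delta\le d$. The derivative $\partial_sU_k(i)$ is bounded, and so is $U_k(iR_1)-U_k(i)$. Integrating Eq. (C2) at $z=iR_1$ then yields a time $s'\in[s-\Delta,s]$ at which $\sigma_k(|x|>R_1)\le C/(R_1\Delta)$.

Put $z'=-R/2+i\sqrt R$, with $R\gg R_1\gg1$. For $x\le-R$ and $y\le1$,

$$U_k(z,s)\ge U_k(z',s)-o(1)\ge U_k(z',s')-o(1)\ge\pi q_{k-1}(s')-o(1).$$

The first inequality uses $\arg(z-x')\ge\arg(z'-x')-O(R^{-1/2})$ for all real $x'$. The second uses Eq. (C2), and the third uses the choice of $s'$. We choose $R_1$ and $R$ so that the total error is at most $d$. Since

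$$U_k^*\le\pi(q_{k-1}^*(s)-d)\le\pi q_{k-1}^*(s')+d-\pi d,$$

Eq. (C1) follows. The rest of the argument is unchanged and gives the lower bound in Eq. (5).
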